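\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\dd}{{\rm d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\pf}[1]{\vskip 3mm\noindent{\bf #1}\ }
\newcommand{\epf}{\hfill$\Box$\vskip 3mm}

\begin{document}

\title{Movable logarithmic singularities of the Lorenz system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Lorenz system has singular solutions in complex time given by psi series, that is, by Laurent series whose coefficients are polynomials in $\log(t-t_0)$. Viswanath and \c{S}ahuto\u{g}lu asked whether every singularity is of this kind, and whether every solution can be continued to the whole plane apart from branch points. We prove, for all values of the parameters, that any singularity reached along a curve of finite length and bounded winding is given by a convergent psi series. It follows that every solution is analytic in the plane cut along a locally finite family of half-lines, each of which starts at such a singularity. The condition on the winding cannot be dropped. For generic parameters, including those of Lorenz, every solution outside a short explicit list has another kind of singularity at the end of some curve of finite length. We also show that the second free constant in the psi series of a real solution need not be real, contrary to a suggestion of the same authors. The proofs adapt the approximate first integrals used by Filipuk and Halburd for second-order equations with algebraic singularities.
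\end{abstract}

\section{Introduction}

A polynomial system of ordinary differential equations has an analytic solution through every initial point, but the existence theorem provides this solution only in a small disk. When the solution is continued further it usually meets singularities. For an autonomous system these are \textit{movable}: their positions depend on the initial point. Thus the solutions $1/(t_0-t)$ of $y'=y^2$ have movable poles, and the solutions $c+\log(t-t_0)$ of $y''+y'^2=0$ have movable logarithmic branch points.

Substituting a series into an equation shows that singularities of a certain kind exist. It cannot show that there are no others. For instance, the equation $y''+4y^3y'+y=0$ has solutions with algebraic branch points, and Smith \cite{smith} found that these can accumulate at a finite point, producing a singularity that no such expansion describes.

The subject of this paper is the Lorenz system \cite{lorenz}
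\begin{equation}\label{lorenz}
x'=\sigma(y-x),\qquad y'=rx-y-xz,\qquad z'=xy-bz,
\end{equation}
in which the time $t$ and the parameters $\sigma,r,b$ are complex. We write $X=(x,y,z)$. If $\sigma=0$ then $x$ is constant and the other equations are linear, so there are no singularities. We therefore assume throughout that $\sigma\ne0$. The \textit{classical parameters} are $\sigma=10$, $r=28$, $b=8/3$.

Tabor and Weiss \cite{tw} discovered that \eqref{lorenz} has formal solutions
\begin{equation}\label{psi}
x=\sum_{n=-1}^\infty x_n(\eta)(t-t_0)^n,\quad
y=\sum_{n=-2}^\infty y_n(\eta)(t-t_0)^n,\quad
z=\sum_{n=-2}^\infty z_n(\eta)(t-t_0)^n,
\end{equation}
where $\eta=\log(t-t_0)$, the coefficients are polynomials and $x_{-1}=\pm2i$. These are called \textit{psi series}. We call such a series convergent if, for every $M$, it converges uniformly for $|\im\eta|\le M$ and all sufficiently small $|t-t_0|>0$. A solution continued along a curve ending at $t_0$ has a \textit{psi singularity} there if, on a terminal part of the curve, a continuous branch of $\eta$ has bounded imaginary part and the solution is the sum of a convergent series \eqref{psi}.

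For the classical parameters, Viswanath and \c{S}ahuto\u{g}lu \cite[section 3 and table 1]{vs} determined all the series \eqref{psi}. Up to the symmetry $(x,y,z)\mapsto(-x,-y,z)$ they form one family with two free constants $C$ and $D$. With $\xi=\eta+C$, these constants are fixed by
\begin{equation}\label{table}
x_{-1}=2i,\quad x_1=-\frac{9880}{81}\,i\xi,\quad
x_3=iD-\frac{96356411}{6561}\,i\xi-\frac{2736760}{6561}\,i\xi^2 .
\end{equation}
They proved that the series converge and posed three questions \cite[questions 1.1--1.3]{vs}. The first is whether all singularities of all solutions are given by psi series. The second is whether every solution can be continued to the whole complex plane except for branch points. The third asks for the constraints on $C$, $D$ and $t_0$ when the solution is real for real $t$. In this connection they suspected that $D$ is then real.

The answer to the first question depends on how the singularity is approached. We say that a curve $\gamma$ has \textit{winding at most $M$} if, for every subarc $\Gamma$ and every point $t_*\notin\Gamma$, the values of a continuous branch of $\arg(t-t_*)$ at the two ends of $\Gamma$ differ by at most $M$. If there is such an $M$, then $\gamma$ has \textit{bounded winding}. Our main result is as follows.

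\begin{theorem}\label{main}
Let $X$ be a solution of \eqref{lorenz} that is analytic near $t=0$.
\begin{enumerate}
\item
Suppose that $X$ is continued analytically along a curve $\gamma$, with the exception of its endpoint $t_0$. If $\gamma$ has finite length and bounded winding, then either $X$ is analytic at $t_0$ or it has a psi singularity there.
\item
There is a set $S\subset\C\setminus\{0\}$ without finite accumulation points such that $X$ extends analytically to the complement of the disjoint half-lines $\{ht_j:h\ge1\}$, $t_j\in S$, and has a psi singularity at each $t_j$. If the parameters and $X(0)$ are real, then the same holds with vertical half-lines directed away from the real axis, and a possibly different set $S$.
\item
Suppose that
\begin{equation}\label{generic}
(2\sigma-b)(b+3\sigma-1)\ne0
\end{equation}
and that $X$ is not entire. Then $X$ can be continued along a curve of finite length, which tends to its endpoint $t_0$ inside a sector of opening $2\pi/3$, in such a way that
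$$
\limsup|x(t)|\,e^{-1/|t-t_0|}=\infty .
$$
Moreover, no branch of $X$ has a psi singularity at $t_0$.
\item
Take the classical parameters and the real initial data $x(0)=y(0)=2\lambda$, $z(0)=27+\lambda^2/10$. For large $\lambda>0$, the solution has a psi singularity in the upper half-plane, reached along a vertical line from the real axis, at which
$$
\im D=-\Big(\frac{83\pi}{741}+o(1)\Big)\lambda^3,\qquad\lambda\to\infty .
$$
\end{enumerate}
\end{theorem}

A curve on which $\re t$ is strictly increasing meets each vertical line at most once, so it has winding at most $2\pi$. Since only a terminal part of $\gamma$ matters, part 1 applies to line segments, to Lipschitz graphs in any direction and to regular $C^1$ arcs. In particular, it describes every singularity on the boundary of a disk or strip of analyticity. Part 2 answers the second question affirmatively, and shows that no solution is confined by a natural boundary.

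Condition \eqref{generic} holds for the classical parameters. It says that a logarithm enters \eqref{psi} at the first resonance. The entire solutions are listed in lemma \ref{entire}. For the classical parameters they are the equilibria and the solutions on the $z$-axis. So if no restriction is placed on the path, the first question has a negative answer for every other solution.

Theorem \ref{main} also has a consequence for real time.

\begin{corollary}\label{fourier}
Let the parameters be real and let $X$ be a non-constant real solution of period $2\pi/\nu$, where $\nu>0$. The largest strip $|\im t|<h$ in which $X$ is analytic has finite width. Modulo the period, its lower edge contains only finitely many singularities $t_1,\ldots,t_N$. At each of them $x\sim2i\varepsilon_j/(t-t_j)$ with $\varepsilon_j=\pm1$, and
$$
\frac{\nu}{2\pi}\int_0^{2\pi/\nu}x(t)e^{-in\nu t}\,\dd t
=2\nu\sum_{j=1}^N\varepsilon_je^{-in\nu t_j}+O(n^{-2}e^{-n\nu h}),\qquad n\to+\infty .
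$$
\end{corollary}

Earlier rigorous work on these singularities is mostly local. Convergence of the psi series was studied by Melkonian and Zypchen \cite{mz} and in \cite{vs}. Sasano \cite{sasano} analysed the singular points of the system at infinity, and the product in \eqref{generic} appears among his conditions for resolving them. Concerning an arbitrary singularity, it is shown in \cite{vs}, in a slightly stronger form, that $|x|+|y|+|z|$ must tend to infinity. Foias, Jolly, Kukavica and Titi \cite{fjkt} found a strip about the real axis in which solutions on the attractor have no singularities. Levine and Tabor \cite{lt} observed numerically that singularities cluster recursively, and explained this by a formal resummation of the psi series; see also Fournier, Levine and Tabor \cite{flt}. Their mechanism, made rigorous in lemma \ref{cluster}, is the basis of part 3.

Our method comes from the work of Filipuk and Halburd \cite{fh} on the equations $y''=\sum a_n(t)y^n$. They add correction terms to the energy so as to obtain a function that remains bounded on curves of finite length, and they show that the obstructions to doing so are the resonance conditions for the formal series. Their argument extends proofs of the Painlev\'e property such as those in \cite{hl,shimomura}, and Kecker \cite{kecker} carried it over to a class of polynomial Hamiltonian systems. Like these works, we rely on the following standard consequence of the existence theorem \cite{hille}.

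\begin{lemma}[Painlev\'e]\label{painleve}
Let $X$ be a solution of a polynomial system that is analytic along a curve, except possibly at its endpoint $t_0$. If $X$ is bounded on a sequence of points tending to the end of the curve, then $X$ is analytic at $t_0$.
\end{lemma}

The Lorenz system is of third order, so two approximate first integrals are needed. More seriously, its resonance conditions fail in general. It is pointed out in \cite[section 5]{fh} that, once logarithms occur, one has to control arguments as well as moduli. We deal with this by using the corrected integrals only near infinity in phase space. The proof of part 1 has four steps.
\begin{itemize}
\item[\textit{i.}]
The dominant terms of the system have two polynomial first integrals, $w$ and $H$. Their size is measured by $E=\max(1,|w|^{1/2},|H|^{1/4})$.
\item[\textit{ii.}]
Outside a region $\G$ near infinity, $\log E$ changes at a bounded rate with respect to arc length.
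\item[\textit{iii.}]
Inside $\G$, we correct $w$ and $H$ to functions $U$ and $V$ that are exactly polynomials in a logarithm along solutions.
\item[\textit{iv.}]
When the winding is bounded, a complete passage through $\G$ changes $\log E$ by at most a constant times the length of the passage. By lemma \ref{painleve}, a solution approaching a singularity must therefore end up inside $\G$.
\end{itemize}

Section 2 constructs $U$ and $V$ and recovers the psi series from them. Parts 1 and 2 of the theorem and the corollary are proved in section 3. Part 3 is proved in section 4, and part 4 in section 5. Section 6 lists what remains open.

\section{Logarithmic series expansions}

The normal form obtained in this section is an instance of the Poincar\'e--Dulac theorem. It is a known idea to regard psi series as orbits issuing from a stationary point at infinity; see, for example, Goriely and Hyde \cite{gh}. We give a direct construction because we need to know how the normalizing coordinates are related to $w$ and $H$.

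\subsection{Canonical form of the system \eqref{lorenz}}

The formulae
$$
q=\frac{x}{2i},\qquad p=\frac{\sigma(y-x)}{2i},\qquad w=\frac{x^2}{2}-\sigma z+\sigma(r-1)
$$
define a polynomial automorphism of $\C^3$, and we continue to write $X$ for the point $(q,p,w)$. The system becomes
\begin{equation}\label{canon}
q'=p,\qquad p'=2q^3+wq-ap,\qquad w'=\kappa q^2-bw+c,
\end{equation}
where
$$
a=\sigma+1,\qquad\kappa=4\sigma-2b,\qquad c=b\sigma(r-1).
$$
It is invariant under the \textit{mirror map} $(q,p,w)\mapsto(-q,-p,w)$. The function $H=p^2-q^4-wq^2$ satisfies
\begin{equation}\label{Hprime}
H'=-2ap^2-q^2w' .
\end{equation}
Here and below, a prime on a function of $(q,p,w)$ denotes its derivative along solutions.

\subsection{Leading order behaviour}

We expect $q\sim\pm1/(t-t_0)$ at a singularity. For the upper sign, suitable coordinates are
$$
s=1/q,\qquad P=-1-p/q^2,\qquad W=w/q^2 .
$$
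In these coordinates the derivation $Y=s\,\dd/\dd t$ is a polynomial vector field:
\begin{align*}
Ys&=s(1+P),\\
YW&=2W(1+P)+s(\kappa-bW+cs^2),\\
YP&=4P+2P^2-W-as(1+P).
\end{align*}
It vanishes at the origin, where its linear part is triangular with eigenvalues $1,2,4$. Let $\mathcal O$ be the ring of germs of analytic functions at the origin, and let $\mathfrak m$ be its maximal ideal.

\begin{lemma}\label{homological}
Let $Z$ be an analytic vector field that vanishes at the origin of $\C^3$ and has eigenvalues $1,2,4$ there. The generalized eigenspaces of $Z$ on $\mathcal O/\mathfrak m^7$ for the eigenvalues $n=0,1,3$ have dimensions $1,1,2$ respectively. Suppose that the classes of the germs $e_j$ span the space belonging to one of these values of $n$. Then every $f\in\mathcal O$ can be written as
$$
f=(Z-n)\varphi+\sum c_je_j,\qquad\varphi\in\mathcal O,\quad c_j\in\C .
$$
\end{lemma}

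\pf{Proof.}
On $\mathfrak m^j/\mathfrak m^{j+1}$ the eigenvalues of $Z$ are the numbers $i_1+2i_2+4i_3$, where the $i$'s are non-negative integers with sum $j$. This gives the dimensions. Since $Z-n$ is invertible on the sum of the other generalized eigenspaces, the required decomposition holds modulo $\mathfrak m^7$.

It remains to treat $f\in\mathfrak m^7$. Let $\Phi_h$ be the flow of $Z$. On a small ball, $\Phi_{-h}=O(e^{-h/2})$ uniformly for $h\ge0$. As $n<7/2$, the integral
$$
\varphi=\int_0^\infty e^{nh}\,f\circ\Phi_{-h}\,\dd h
$$
converges uniformly on this ball. It is analytic and satisfies $(Z-n)\varphi=f$.
\epf

We apply the lemma to $Y$ with $n=0$, $e_1=1$ and $f=s$. Evaluation at the origin shows that $c_1=0$. Hence there is a germ $\tau$ with $\tau(0)=0$ and $Y\tau=s$, that is,
$$
\tau'=1 .
$$
The plane $s=0$ is invariant under $Y$. On this plane $\tau$ is constant along orbits, and the orbits tend to the origin in negative time. So $\tau$ vanishes there, and
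$$
\tau=sT,\qquad T\in\mathcal O .
$$
The equation $Y\tau=s$ now reads $(1+P)T+YT=1$, which gives $T(0)=1$. From now on we put
$$
Z=TY=\tau\frac{\dd}{\dd t}.
$$
This field has the same linear part as $Y$.

\subsection{Resonances and corrected first integrals}

The functions
$$
u_0=\tau^2w=T^2W,\qquad v_0=\tau^4H=T^4\big((1+P)^2-1-W\big)
$$
belong to $\mathfrak m$. The differentials of $\tau,u_0,v_0$ at the origin are $\dd s$, $\dd W$ and $2\,\dd P-\dd W$, so these three functions are local coordinates.

\begin{lemma}\label{integrals}
There are germs $\varphi,\psi\in\mathcal O$ and constants $k,l,m$ such that
\begin{equation}\label{UV}
U=w+\frac{\varphi}{\tau},\qquad V=H+\frac{\psi}{\tau^3}
\end{equation}
satisfy
\begin{equation}\label{normal}
U'=\frac{k}{\tau},\qquad V'=\frac{lU+m}{\tau}.
\end{equation}
The functions $\tau$, $u=\tau^2U$ and $v=\tau^4V$ are analytic coordinates centred at the origin. If the parameters are real, then $k,l,m$ and the Taylor coefficients of $\tau,\varphi,\psi$ in $s,P,W$ can be taken to be real.
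\end{lemma}

\pf{Proof.}
By \eqref{canon} and \eqref{Hprime}, the functions
$$
f=\tau^2w'=T^2(\kappa-bW+cs^2),\qquad g=\tau^4H'=-2aT^4(1+P)^2-T^2f
$$
belong to $\mathcal O$. We have $Zu_0=2u_0+\tau f$ and $Zv_0=4v_0+\tau g$.

Since $Z\tau=\tau$, lemma \ref{homological} with $n=1$ gives $\varphi$ and $k$ such that $(Z-1)\varphi=k\tau-f$. Then $u=u_0+\tau\varphi$ satisfies
$$
Zu=2u+k\tau^2 .
$$
It follows that $Z\tau^3=3\tau^3$ and $Z(\tau u)=3\tau u+k\tau^3$. So $\tau^3$ and $\tau u$, which are independent modulo $\mathfrak m^7$, span the generalized eigenspace for $n=3$. Lemma \ref{homological} gives $\psi$, $l$ and $m$ such that $(Z-3)\psi=l\tau u+m\tau^3-g$. Then $v=v_0+\tau\psi$ satisfies
$$
Zv=4v+l\tau^2u+m\tau^4 .
$$
The two displayed equations are equivalent to \eqref{normal}. The change from $(\tau,u_0,v_0)$ to $(\tau,u,v)$ has Jacobian $1$ at the origin.

For real parameters, each of the three linear equations that we solved in turn has real data. At each stage we may therefore replace the constants and the Taylor coefficients of the solution by their real parts.
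\epf

Define
$$
\Delta=\max\big(|\tau|,\,|u|^{1/2},\,|v|^{1/4}\big).
$$
Fix $\rho>0$ so small that the coordinates $(\tau,u,v)$ and all the germs above are defined on a neighbourhood of the closed polydisk $\Delta\le2\rho$, and that
\begin{equation}\label{small}
|P|\le\tfrac1{10},\qquad|T(1+P)-1|\le\tfrac1{10}
\end{equation}
on this polydisk. Its points with $\tau\ne0$ correspond to points $(q,p,w)\in\C^3$.

For $0<\rho'\le2\rho$, let $\G(\rho')\subset\C^3$ be the open set consisting of the points with $\tau\ne0$ and $\Delta<\rho'$, together with their mirror images. The two halves are disjoint, because $p/q^2$ is close to $-1$ on one and to $1$ on the other. We extend $s,P,W$, and with them all the functions constructed above, to the second half by requiring invariance under the mirror map. The equation $\tau'=1$ and equations \eqref{UV} and \eqref{normal} then hold on both halves.

The boundary of $\G(2\rho)$ in $\C^3$ consists of points with $\Delta=2\rho$ and $\tau\neq0$. For every $\epsilon>0$, the set
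\begin{equation}\label{compact}
K_\epsilon=\{\Delta\le2\rho,\ |\tau|\ge\epsilon\}
\end{equation}
is a compact subset of $\C^3$.

\subsection{The psi series}\label{sect-psi}

While a solution remains in $\G(2\rho)$, we can integrate \eqref{normal}. We obtain constants $t_*,C_1,C_2$ such that
\begin{equation}\label{explicit}
\tau=t-t_*,\quad U=k\eta+C_1,\quad V=\tfrac12kl\eta^2+(lC_1+m)\eta+C_2,\quad\eta=\log\tau .
\end{equation}
Conversely, choose $t_*,C_1,C_2$ and one of the two halves. For any $M$, the point $(\tau,\tau^2U,\tau^4V)$ given by \eqref{explicit} tends to the origin as $\tau\to0$ with $|\im\eta|\le M$. It therefore defines a solution for small $\tau$ in this range of $\eta$. We call it a \textit{psi solution centred at $t_*$}.

On the first half,
\begin{equation}\label{back}
\tau q=T,\qquad\tau^2p=ZT-T,\qquad\tau^2w=u_0,
\end{equation}
and the right sides are convergent power series in $(\tau,u,v)$. Substituting \eqref{explicit} and collecting powers of $\tau$ shows that every psi solution is the sum of a convergent series \eqref{psi}. In the other direction, at a psi singularity we have $q\sim\pm1/(t-t_0)$, and termwise differentiation together with \eqref{canon} shows that $(s,P,W)\to0$. So every psi singularity is given by a psi solution.

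We next compute $k$. On the first half a psi solution begins
$$
q=\frac1\tau+q_0+O(\tau\eta),\qquad w=\frac{w_{-1}}\tau+k\eta+{\rm const}+O(\tau\eta),
$$
where $q_0$ and $w_{-1}$ are constants. The terms in $\tau^{-2}$ and $\tau^{-1}$ in the equation for $w'$ give $w_{-1}=-\kappa$ and $k=\kappa(2q_0+b)$. The terms in $\tau^{-2}$ in $q''+aq'=2q^3+wq$ give $6q_0=\kappa-a$. Hence
\begin{equation}\label{k}
k=\tfrac23(2\sigma-b)(b+3\sigma-1),
\end{equation}
and condition \eqref{generic} means that $k\ne0$. In this case we put
\begin{equation}\label{J}
\theta=\frac{l}{2k},\qquad J=V-\theta U^2-\frac mk\,U .
\end{equation}
By \eqref{normal}, $J$ is a single-valued first integral on $\G(2\rho)$.

Finally, we identify $T=T(\tau,u,v)$ on the plane $\tau=0$. By \eqref{back}, $v_0=(ZT-T)^2-T^4-u_0T^2$. On $\tau=0$ we have $u_0=u$, $v_0=v$ and $Z=2u\partial_u+4v\partial_v$. So for any constants $U_0$ and $V_0$, the function
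\begin{equation}\label{Qdef}
Q(\zeta)=\zeta^{-1}T(0,U_0\zeta^2,V_0\zeta^4)
\end{equation}
satisfies $\zeta^2Q'=(ZT-T)(0,U_0\zeta^2,V_0\zeta^4)$ and
\begin{equation}\label{Qeq}
Q'^2=Q^4+U_0Q^2+V_0 .
\end{equation}
The first three terms of the Laurent expansion of $Q$ are determined by \eqref{Qeq}, and they give
\begin{equation}\label{Texp}
T(0,u,v)=1-\frac u6+\frac{7u^2}{360}-\frac v{10}+O\big(|u|^3+|uv|+|v|^2\big).
\end{equation}

\section{Movable logarithmic branch points}

In this section $A$ denotes a positive constant that may change from one occurrence to the next. It depends only on the parameters, on the choices made in section 2 and, where one is given, on the winding bound $M$. The same applies to the constants in $O$-terms.

\subsection{A function of controlled growth}

Consider the locally Lipschitz function
$$
E=\max\big(1,\,|w|^{1/2},\,|H|^{1/4}\big)
$$
on $\C^3$.

\begin{lemma}\label{outer}
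Outside $\G(\rho)$ we have $|q|\le AE$ and $|p|\le AE^2$. If a solution stays outside $\G(\rho)$ along a rectifiable arc, then $\log E$ changes by at most $A$ times the length of the arc.
\end{lemma}

\pf{Proof.}
Suppose that $E\le\delta|q|$. Then
$$
|1/q|\le\delta,\qquad|w/q^2|\le\delta^2,\qquad|p^2/q^4-1|\le\delta^2+\delta^4 .
$$
If $\delta$ is small enough, these inequalities place the point in one of the halves of $\G(\rho)$. This proves the bound on $q$. The bound on $p$ follows from $p^2=H+q^4+wq^2$.

Equations \eqref{canon} and \eqref{Hprime} now give $|w'|\le AE^2$ and $|H'|\le AE^4$. So the derivative of $E^4=\max(1,|w|^2,|H|)$ with respect to arc length is almost everywhere at most $AE^4$ in modulus.
\epf

This estimate is not available inside $\G(\rho)$, where $w$ and $H$ in general blow up as a singularity is approached. There we use $U$ and $V$. A subscript $j$ will denote the value of a function at the point $X(t_j)$.

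\begin{lemma}\label{inner}
Suppose that a solution stays in the closure of $\G(2\rho)$ along an arc starting at $t_1$. Put $\mu=\tau/\tau_1$, and let $L$ be the continuous branch of $\log\mu$ that vanishes at $t_1$. At every point of the arc where $|\mu|\le2$ and $|\im L|\le M$, we have
\begin{equation}\label{transport}
\big|\,\Delta^4-|\mu|^4\Delta_1^4\,\big|\le A|\tau_1|^2 .
\end{equation}
\end{lemma}

\pf{Proof.}
Integrating \eqref{normal} from $t_1$ gives
\begin{align*}
u&=\mu^2u_1+k\tau_1^2\mu^2L,\\
v&=\mu^4v_1+\tau_1^2\mu^4\big((lu_1+m\tau_1^2)L+\tfrac12kl\tau_1^2L^2\big).
\end{align*}
The quantities $\mu^2L$, $\mu^4L$ and $\mu^4L^2$ are bounded when $|\mu|\le2$ and $|\im L|\le M$. The numbers $\tau_1$ and $u_1$ are bounded because $\Delta_1\le2\rho$. The result follows, since $\Delta^4=\max(|\tau|^4,|u|^2,|v|)$.
\epf

\begin{lemma}\label{passage}
For every $M$ there is an $\epsilon>0$ with the following property. Let $\Gamma$ be a rectifiable arc from $t_1$ to $t_2$ with winding at most $M$. Let $X$ be a solution along $\Gamma$ that lies in $\G(2\rho)$ at all interior points, and in $\G(\rho)$ at one of them. Suppose that $\Delta_1=\Delta_2=2\rho$ and $|\tau_1|\le\epsilon$. Then
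$$
|\log E_2-\log E_1|\le A\,{\rm length}(\Gamma).
$$
\end{lemma}

\pf{Proof.}
On $\Gamma$ we have $\tau=t-t_*\ne0$ for a constant $t_*$. So $t_*\notin\Gamma$, and $|\im L|\le M$ throughout. If $|\mu|$ reached the value $2$, then at the first such point \eqref{transport} would give $\Delta^4\ge16(2\rho)^4-A\epsilon^2$. This is impossible for small $\epsilon$. Hence \eqref{transport} holds on all of $\Gamma$.

At a point where $\Delta<\rho$ it gives $|\mu|^4\le\frac1{16}+A\epsilon^2$, so $|\mu|\le\frac34$ there if $\epsilon$ is small. Therefore
\begin{equation}\label{length}
{\rm length}(\Gamma)\ge|\tau_1|/4 .
\end{equation}
At $t_2$ it gives $|\tau_2/\tau_1|^4=1+O(|\tau_1|^2)$. Since $u-u_0$ and $v-v_0$ are $O(|\tau|)$, we also have
$$
|\tau_j|^4E_j^4=\max\big(|\tau|^4,|u_0|^2,|v_0|\big)\big|_{t=t_j}=(2\rho)^4+O(|\tau_j|),\qquad j=1,2 .
$$
Dividing these two equations yields $E_2^4/E_1^4=1+O(|\tau_1|)$. For small $\epsilon$, the lemma now follows from \eqref{length}.
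\epf

\subsection{Proof of theorem \ref{main} part 1}

Let $\gamma$ have length $\Lambda$ and winding at most $M$, and parametrize it by arc length $\ell\in[0,\Lambda)$. Suppose that $X$ is not analytic at $t_0$. By lemma \ref{painleve}, $X$ eventually stays outside any given compact subset of $\C^3$ as $\ell\to\Lambda$.

\vskip 3mm
\noindent{\bf Case 1:} $X\notin\G(2\rho)$ for values of $\ell$ arbitrarily close to $\Lambda$.

Take $\epsilon$ from lemma \ref{passage}. Choose $\ell_0$ such that $X\notin\G(2\rho)$ at $\ell_0$, and such that $X$ avoids the compact set \eqref{compact} for all $\ell\ge\ell_0$. Let $\ell_1>\ell_0$ be any other value at which $X\notin\G(2\rho)$.

The values $\ell\in[\ell_0,\ell_1]$ for which $X\in\G(2\rho)$ form a union of disjoint open intervals. At the ends of each interval, $\Delta=2\rho$ and $|\tau|<\epsilon$. The intervals cover the compact set of values for which $X$ lies in the closure of $\G(\rho)$. Hence $X$ enters $\G(\rho)$ on only finitely many of them.

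Lemma \ref{passage} applies to each of these finitely many intervals, and lemma \ref{outer} applies to the rest of $[\ell_0,\ell_1]$. Adding the estimates, we find that
$$
\log E\big|_{\ell_1}\le\log E\big|_{\ell_0}+A\Lambda .
$$
By the first assertion of lemma \ref{outer}, $q$, $p$ and $w$ are then bounded at $\ell_1$ by a constant independent of $\ell_1$. As $\ell_1$ can be arbitrarily close to $\Lambda$, this is a contradiction.

\vskip 3mm
\noindent{\bf Case 2:} $X\in\G(2\rho)$ on a terminal part of $\gamma$.

On this part $X$ is given by \eqref{explicit}. It eventually avoids each of the sets \eqref{compact}, so $\tau\to0$ and $t_*=t_0$. The bound on the winding shows that $\im\eta$ is bounded. Thus $X$ coincides with a psi solution near the end of $\gamma$, and it has a psi singularity at $t_0$.
\epf

\subsection{Proof of theorem \ref{main} part 2}

Part 1 identifies the first singularity on each ray. To show that these singularities do not accumulate, we continue the solution along one side of a ray.

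\begin{lemma}\label{side}
Let $X$ be analytic near $0$. For every $R>0$ there is an $\epsilon>0$ such that $X$ extends analytically to the rectangle
$$
B(R,\epsilon)=\{t:0<\re t<R,\ 0<\im t<\epsilon\}.
$$
The corresponding statement holds for either side of any half-line starting at a point where $X$ is analytic.
\end{lemma}

\pf{Proof.}
Let $R_*>0$ be the supremum of the values of $R$ for which such an $\epsilon$ exists, and suppose that $R_*$ is finite. Any two of the rectangles intersect in a rectangle with a corner at $0$. So the extensions fit together to give an analytic function on the union $\Omega$ of the admissible rectangles with $R<R_*$.

Choose an increasing sequence $R_j\to R_*$. If $\epsilon_j$ decreases to $0$ fast enough, then the polygonal line with vertices $R_j+i\epsilon_j$ lies in $\Omega$. It has finite length, and $\re t$ is strictly increasing along it. By part 1, near the end of this line $X$ agrees either with a solution analytic at $R_*$ or with a psi solution centred at $R_*$. In both cases it agrees there with a function that is analytic in a rectangle
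$$
B'=\{t:|\re t-R_*|<\delta,\ 0<\im t<\delta\},\qquad 0<\delta<R_* .
$$
The set $\Omega\cap B'$ is connected, since it is a union of rectangles with a common lower left corner. Hence $X$ extends to $\Omega\cup B'$. This set contains $B(R_*+\delta,\epsilon)$ for some $\epsilon>0$, which contradicts the definition of $R_*$.

The hypotheses of part 1 are unchanged by Euclidean motions and reflections of the curve. So the same proof applies to other half-lines and to the other side.
\epf

Fix $R$, and call a direction \textit{blocked} if continuation from $0$ in that direction meets a singularity within distance $R$. By lemma \ref{side}, every direction has a punctured neighbourhood that contains no blocked direction. Since the circle is compact, only finitely many directions are blocked.

Let $S$ be the set of first singularities on the rays from $0$. We have shown that $S$ is finite in every disk, and its points are psi singularities by part 1. Continuation along rays defines an analytic function on the complement of the half-lines in the statement.

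Now suppose that the parameters and $X(0)$ are real. The cubic terms cancel in the derivative of $x^2+y^2+z^2$, so for real $t$ this derivative is at most $A(x^2+y^2+z^2)$ in modulus. Therefore $X$ is analytic along the whole real axis. We repeat the argument with the vertical half-lines starting from a compact interval of the real axis in place of the rays from $0$.
\epf

\subsection{Entire solutions and periodic solutions}

The set $S$ is empty precisely when $X$ is entire. The entire solutions can be found by a standard argument from Nevanlinna theory; compare the treatment of a Lotka--Volterra system in \cite{mh}.

\begin{lemma}\label{entire}
The entire solutions of \eqref{lorenz} are the equilibria, the solutions $(x,y,z)=(0,0,Ke^{-bt})$ and, if $br=0$, the solutions $(Ke^{-\sigma t},0,r)$, where $K\in\C$.
\end{lemma}

\pf{Proof.}
If $xy\equiv0$, the equations give one of the last two families at once. Suppose that $xy\not\equiv0$. We have
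\begin{equation}\label{elim}
\frac yx=1+\frac{x'}{\sigma x},\qquad z=r-\frac{y'+y}{x},\qquad xy=z'+bz .
\end{equation}
So both $y/x$ and $xy$ are polynomials in $x'/x$, $x''/x$ and $x'''/x$.

Assume that $x$ is transcendental. Call a function of the radius $R$ \textit{small} if its ratio to the Nevanlinna characteristic of $x$ tends to $0$ as $R\to\infty$ outside a set of finite measure. By the lemma on the logarithmic derivative \cite{hayman}, the proximity function of each $x^{(j)}/x$ is small. Hence so are those of $y/x$ and $xy$. As $xy$ is entire, its characteristic is small. The poles of $y/x$ are simple and lie among the zeros of $xy$, so by the first main theorem the characteristic of $y/x$ is small too. Then $x^2=xy/(y/x)$ has small characteristic, which is absurd.

Therefore $x$ is a polynomial. By \eqref{elim}, the entire function $z$ is bounded at infinity, so it is constant. Then $xy=bz$ is a non-zero constant, and the polynomials $x$ and $y$ are constant.
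\epf

\pf{Proof of corollary \ref{fourier}.}
By lemma \ref{entire}, $X$ is not entire. The vertical cuts of part 2 form a non-empty, locally finite family. This family is periodic and symmetric about the real axis, which gives the first assertions.

Move the contour of integration down to $\im t=-h-\delta$, with $\delta$ small, leaving a loop around each of the cuts that start at $t_1,\ldots,t_N$. The horizontal part contributes $O(e^{-n\nu(h+\delta)})$. Near $t_j$ we have $x=2i\varepsilon_jT(\tau,u,v)/\tau$ with $\tau=t-t_j$. The loop runs clockwise, so the term $2i\varepsilon_j/\tau$ contributes $2\nu\varepsilon_je^{-in\nu t_j}$.

The remainder $x-2i\varepsilon_j/\tau$ is bounded near $t_j$. By \eqref{explicit}, $u$ and $v$ jump by $O(|\tau|^2)$ across the cut, so the remainder jumps by $O(|\tau|)$. Its contribution is bounded by a constant, depending on $X$, times
$$
e^{-n\nu h}\int_0^\delta\ell e^{-n\nu\ell}\,\dd\ell=O(n^{-2}e^{-n\nu h}).
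$$
\epf

\section{Singularity clustering along paths of finite length}

A path can circle a psi singularity many times at almost no cost in length. If $k\ne0$, each turn adds $2\pi ik$ to $U$, so the solution can leave $\G(2\rho)$ with an arbitrarily large value of $E$. We show that it then has another singularity close by.

For large $\lambda\in\C$, introduce the time $\zeta=\lambda(t-t_*)$ and the \textit{rescaled solution}
$$
(\hat q,\hat p,\hat w)=(q/\lambda,\ p/\lambda^2,\ w/\lambda^2).
$$
By \eqref{canon},
\begin{equation}\label{scaled}
\frac{\dd\hat q}{\dd\zeta}=\hat p,\qquad
\frac{\dd\hat p}{\dd\zeta}=2\hat q^3+\hat w\hat q-\frac{a\hat p}{\lambda},\qquad
\frac{\dd\hat w}{\dd\zeta}=\frac{\kappa\hat q^2-b\hat w}{\lambda}+\frac c{\lambda^3}.
\end{equation}
The limiting system as $\lambda\to\infty$ has the solutions $(Q,Q',1)$, where
\begin{equation}\label{limit}
Q''=2Q^3+Q .
\end{equation}
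Every pole of such a function $Q$ is simple, with residue $\pm1$.

\begin{lemma}\label{near}
Let $Q$ be a solution of \eqref{limit} with a pole at $\omega$, and fix a sufficiently small $\delta>0$. Suppose that, as $\lambda\to\infty$, a family of rescaled solutions tends to $(Q,Q',1)$ uniformly on a subset of the circle $|\zeta-\omega|=\delta$. Then the following hold at the points of this subset when $|\lambda|$ is large.
\begin{enumerate}
\item[(a)] The solution lies in $\G(\rho)$. The quantities $(s,P,W)$ and $\lambda\tau$ tend to limits that depend only on the pair $\pm(Q(\zeta),Q'(\zeta))$.
\item[(b)] We have $|\lambda\tau-(\zeta-\omega)|\le\delta/2$.
\item[(c)] The solution can be continued along the line segment from $t$ to $t-\tau$, and it has a psi singularity at the end of this segment.
\end{enumerate}
\end{lemma}

\pf{Proof.}
By the mirror symmetry we may assume that the residue is $1$. Then
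$$
(s,P,W)\to(0,\ -1-Q'/Q^2,\ 1/Q^2),
$$
and the limit is as close to the origin as we please if $\delta$ is small. Since $\lambda\tau=T/\hat q$, this proves (a).

We have $\lambda\tau=-T(1+P)\hat q/\hat p$ and $Q/Q'=-(\zeta-\omega)(1+O(\delta))$. So (b) follows from \eqref{small}.

On the segment in (c), lemma \ref{inner} applies with $0<\mu\le1$ and $M=0$. Since $\Delta_1<\rho$ and $\tau_1\to0$, it shows that $\Delta$ cannot reach $2\rho$. Hence \eqref{explicit} defines the solution on the whole segment.
\epf

\begin{lemma}\label{cluster}
Suppose that $k\ne0$. There is a real number $\alpha$, depending only on the system, with the following property. For any psi solution centred at $t_*$ and any $\epsilon>0$, there is a polygonal line $\Pi$ that starts at $t_*$ and satisfies these conditions.
\begin{enumerate}
\item[(a)] It consists of two segments, of total length less than $\epsilon$, whose directions are within $\pi/6$ of $\alpha$.
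\item[(b)] Some branch of the psi solution can be continued along $\Pi$, and has a psi singularity at the other end of $\Pi$.
\end{enumerate}
\end{lemma}

\pf{Proof.}
Let $Q$ be the function \eqref{Qdef} with $U_0=1$ and $V_0=\theta$. It satisfies \eqref{Qeq}, and hence \eqref{limit}. If $\theta=0$ then $Q=1/\sinh\zeta$. If $\theta=1/4$ then $Q=2^{-1/2}\cot(2^{-1/2}\zeta)$. In all other cases $Q$ is elliptic. So $Q$ is always meromorphic and periodic, and we can choose a non-zero pole $\omega$ of least modulus.

Fix $\lambda_1$ with $\lambda_1^2=2\pi ik$, and put $\lambda_n=\sqrt n\,\lambda_1$ and $\alpha=\arg(\omega/\lambda_1)$. On the ray $t-t_*=\zeta/\lambda_n$, where $\zeta=h\omega$ and $h>0$, take the branch
$$
\eta=\log|t-t_*|+i(\alpha+2\pi n).
$$
For $n\ge2$, equation \eqref{explicit} gives
$$
U/\lambda_n^2=1+O\big((\log n+|\log h|)/n\big).
$$
By \eqref{J}, $V=\theta U^2+(m/k)U+J$, where $J$ does not depend on $n$. Therefore, as $n\to\infty$,
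$$
(\tau,u,v)=\big(\zeta/\lambda_n,\ \zeta^2U/\lambda_n^2,\ \zeta^4V/\lambda_n^4\big)\to(0,\ \zeta^2,\ \theta\zeta^4)
$$
uniformly for $0<h\le1$.

Fix a small $h_0>0$. For large $n$ we then have $\Delta<\rho$ for $0<h\le h_0$, so the chosen branch of the psi solution is defined on this part of the ray. By \eqref{back} and \eqref{Qdef}, its rescaling by $\lambda_n$ tends to $(Q,Q',1)$ at $\zeta=h_0\omega$.

Take a small $\delta$ as in lemma \ref{near}, and let $\zeta_1$ be the point of the segment $[0,\omega]$ at distance $\delta$ from $\omega$. The function $Q$ is analytic on $[h_0\omega,\zeta_1]$. Solutions of \eqref{scaled} depend continuously on their initial values and on $1/\lambda$. So for large $n$ the rescaled solution can be continued along this segment, and it tends to $(Q,Q',1)$ at $\zeta_1$.

Let $\Pi$ run from $t_*$ to $t_1=t_*+\zeta_1/\lambda_n$, and from there to $t_1-\tau_1$. The first segment has direction $\alpha$. By lemma \ref{near}, the direction of the second is within $\pi/6$ of $\alpha$, and it ends at a psi singularity. The total length is $O(n^{-1/2})$.
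\epf

\pf{Proof of theorem \ref{main} part 3.}
The Riemann surface of $X$ has a countable base, by the Poincar\'e--Volterra theorem. So its open subset on which $X\in\G(\rho)$ has countably many components, and $t-\tau$ is constant on each of them. Hence the points of $\C$ at which some branch of $X$ has a psi singularity can be arranged in a sequence $e_1,e_2,\ldots$

By part 2, $X$ has a psi singularity $t_1$ at the end of a segment from $0$. By \eqref{k} we have $k\ne0$. Applying lemma \ref{cluster} repeatedly, we obtain psi singularities $t_2,t_3,\ldots$ and polygonal lines $\Pi_j$ from $t_j$ to $t_{j+1}$. The point $t_{j+1}$ is different from $t_j$ and can be taken arbitrarily close to it, so we can arrange that $t_{j+1}\ne e_j$. We also require $\Pi_j$ to have length at most $d_j$, where
$$
d_1=1,\qquad d_{j+1}=\tfrac13\min\big(d_j,\,|t_{j+1}-e_j|\big).
$$
The lines $\Pi_j$ then have finite total length, and $t_j$ tends to a limit $t_0$. Since $|t_0-t_{j+1}|\le\frac32d_{j+1}<|t_{j+1}-e_j|$, this limit is not one of the points $e_j$. For every $t\in\Pi_j$, the number $t_0-t$ is non-zero and its argument is within $\pi/6$ of $\alpha$.

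The branch arriving at $t_j$ and the branch leaving it belong to the same psi solution. They correspond to two constant values $\beta_j$ and $\beta_j'$ of $\im\eta$. Shorten the two segments that meet at $t_j$ by a length $\epsilon_j$. Join their new ends by travelling along the circle $|t-t_j|=\epsilon_j$ through the angle $\beta_j'-\beta_j$. Neither this angle nor $t_0$ depends on the numbers $\epsilon_j$, and on the arc $|x|\sim2/\epsilon_j$ as $\epsilon_j\to0$. We can therefore take $\epsilon_j$ so small that the psi solution is defined along the whole arc, that the arc has length at most $2^{-j}$, that $\epsilon_j\le\frac12|t_0-t_j|$, and that
$$
|x|\ge j\,e^{2/|t_0-t_j|}\quad\mbox{on the arc.}
$$

The resulting curve has finite length and ends at $t_0$, and $X$ can be continued along it. From the first arc onwards, $\arg(t_0-t)$ is within $\pi/3$ of $\alpha$. On the $j$th arc we have $|x|e^{-1/|t-t_0|}\ge j$.
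\epf

\section{The constant $D$ for real solutions}

In this section the parameters are the classical ones, so that $k=9880/27$. We use the real choice of coordinates allowed by lemma \ref{integrals}.

\begin{lemma}\label{DJ}
We have $\theta=415/1976$. There is a constant $D_0$ such that $D=D_0-J/5$ for every psi solution.
\end{lemma}

\pf{Proof.}
By symmetry it suffices to consider the first half of $\G(2\rho)$, where $x=2iT(\tau,\tau^2U,\tau^4V)/\tau$. By \eqref{Texp} and \eqref{J},
$$
\frac{x_1}{2i}=-\frac U6+c_1,\qquad
\frac{x_3}{2i}=\Big(\frac7{360}-\frac\theta{10}\Big)U^2+c_2U+c_3-\frac J{10},
$$
where $c_1,c_2,c_3$ are the same for all psi solutions. Comparing the first formula with \eqref{table} gives $U=k\xi+6c_1$. We substitute this into the second formula and compare with \eqref{table} again. The terms independent of $\xi$ give $D=D_0-J/5$. The terms in $\xi^2$ give
$$
\Big(\frac7{360}-\frac\theta{10}\Big)\Big(\frac{9880}{27}\Big)^2=-\frac{1368380}{6561},
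$$
so $\theta=415/1976$.
\epf

\pf{Proof of theorem \ref{main} part 4.}
The initial data are $q=-i\lambda$, $p=0$, $w=\lambda^2$. We rescale with $\zeta=\lambda t$. The limiting solution is $(Q,Q',1)$, where
$$
Q=-i/\cosh\zeta,\qquad Q'^2=Q^4+Q^2,\qquad Q(\zeta+i\pi)=-Q(\zeta).
$$
Fix a small $\delta>0$. By continuous dependence, for large $\lambda$ the rescaled solution is analytic on the compact set
$$
\{\zeta:\ |\re\zeta|\le1,\ |\im\zeta|\le\pi/2,\ |\zeta-i\pi/2|\ge\delta,\ |\zeta+i\pi/2|\ge\delta\},
$$
and it tends to $(Q,Q',1)$ uniformly there.

Apply lemma \ref{near} to the half circle about $i\pi/2$ on the boundary of this set. On it $t-\tau$ has a constant value $t_+$, and $|\lambda t_+-i\pi/2|\le\delta/2$. The vertical segment from the real axis to $\lambda t_+$ crosses the half circle. By lemma \ref{near}(c), continuation along this segment ends in a psi singularity. Let $J_+$ be the value of $J$ for this psi solution. It is also the value of $J$ on the half circle, and in particular at $\zeta_+=\delta+i\pi/2$.

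As $x,y,z$ are real for real $t$, the value of $(q,p,w)$ at $\bar t$ is the mirror image of the complex conjugate of its value at $t$. So $J$ takes the value $\overline{J_+}$ at $\zeta_-=\delta-i\pi/2$, and
$$
2i\,\im J_+=\big[J\big]_{\zeta_-}^{\zeta_+}.
$$

By \eqref{UV} and \eqref{J},
$$
J=H-\theta w^2+\frac{\chi}{\tau^3},\qquad
\chi=\psi-\theta(2u_0\varphi+\tau\varphi^2)-\frac mk\,\tau u,
$$
where $\chi$ is analytic on the polydisk $\Delta\le2\rho$. The values of $(Q,Q')$ at $\zeta_+$ and $\zeta_-$ differ only in sign. By lemma \ref{near}(a) and (b), $\chi/(\lambda\tau)^3$ tends to the same finite limit at these two points. Hence the term $\chi/\tau^3$ contributes $o(\lambda^3)$ to the difference.

For the other terms, \eqref{Hprime} gives $(H-\theta w^2)'=-2ap^2-(q^2+2\theta w)w'$. We integrate this along the vertical segment from $\zeta_-$ to $\zeta_+$ and obtain
$$
2i\,\im J_+=\lambda^3\int_{\zeta_-}^{\zeta_+}\big(-2aQ'^2-(Q^2+2\theta)(\kappa Q^2-b)\big)\,\dd\zeta+o(\lambda^3).
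$$
The functions $Q^2$, $Q^4$ and $Q'^2$ are derivatives of polynomials in $\tanh\zeta$, which has period $i\pi$. So their integrals vanish, and only the constant term $2\theta b$ contributes. Thus $\im J_+=(\pi\theta b+o(1))\lambda^3$. The result follows from lemma \ref{DJ}, since $\theta b/5=83/741$.
\epf

\section{Discussion}

The psi series account for all the singularities of the Lorenz system that can be reached along paths of finite length and bounded winding. For the equations of \cite{fh}, finite length is enough on its own. The difference comes from the constant $k$ in \eqref{normal}, which makes the corrected integral $U$ sensitive to the number of turns made around a singularity.

The proofs of part 1 and of the first assertion of part 2 use only the form \eqref{canon}, with arbitrary constants $a,b,c,\kappa$. Suppose that the term $-y$ in the second equation of \eqref{lorenz} is replaced by $-\beta y$. Taking $w=x^2/2-\sigma z+\sigma(r-\beta)$ leads to \eqref{canon} again, with $a=\sigma+\beta$ and $c=b\sigma(r-\beta)$. So these results also hold for this larger family, which includes the Chen and L\"u systems.

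Two problems are left open. We do not know whether part 1 remains true for curves of bounded winding and infinite length. Also, part 4 settles only the suggestion that $D$ is real for all real solutions. It does not describe the full set of triples $(C,D,t_0)$ that arise from real solutions, and it uses solutions of large amplitude. The values taken by $D$ for solutions on the Lorenz attractor remain to be determined.

\end{document}
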